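\documentclass[fontsize=11pt,a4paper,DIV=15]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\def\DD{{\cal D}}
\def\RR{{\cal R}}
\def\TT{{\cal T}}
\newcommand{\defi}[1]{\emph{#1}}

\title{Flip Graph Diameter for Simple Drawings:\\
Gioan's Theorem with $\Theta(n^6)$ Flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\centerline{\textbf{Abstract}}
\medskip

\noindent
By Gioan's theorem, two simple drawings of $K_n$ with the same rotation system
are connected by a sequence of triangle flips. Aichholzer et al.\ (SoCG 2023)
extended the theorem to complete multipartite graphs. They showed that
$O(n^{16})$ flips always suffice and that $\Omega(n^6)$ flips can be necessary,
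and they left the worst-case flip distance as an open problem.

We show that the answer is $\Theta(n^6)$. The upper bound holds for all graphs:
if two simple drawings are connected by triangle flips at all, then they are
connected by a sequence in which no triple of edges is flipped more than 12
times. For every complete multipartite graph with $m$ edges, three of which are
independent, the worst-case flip distance is $\Theta(m^3)$. The proof leads both
drawings to a common reference drawing. It builds on the shelling and bundling
techniques which Alves Radtke et al.\ used for arrangements of pseudolines and
pseudocircles, and combines them with the splitting of train tracks.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Many families of geometric objects come with a local operation that turns one
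member into another, and hence with a \emph{flip graph}. Once the components of
a flip graph are understood, one wants to know how far apart two objects of the
same component can be. For families of curves the natural operation is the
\defi{triangle flip}: one of the three curves bounding a triangular cell is
pulled over the opposite corner of the cell. Ringel~\cite{Ringel} proved that
triangle flips connect all simple arrangements of $m$ pseudolines. The diameter
of this flip graph is $\Theta(m^3)$, proportional to the number of triples of
curves. In this article we prove the corresponding statement for drawings of
graphs.

In a \defi{simple drawing} of a graph on the sphere, the vertices are distinct
points and the edges are simple curves which pass through no vertex. Two edges
have at most one point in common, which is a shared endpoint or a proper
crossing, and no three edges cross in the same point. The \defi{rotation} of a
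vertex or a crossing is the cyclic order of the pieces of edges emanating from
it, each labeled by the vertex it leads to. The rotations of the vertices form
the \defi{rotation system}. Together with the rotations of the crossings they
form the \defi{extended rotation system}.

Triangle flips preserve the extended rotation system. \emph{Gioan's theorem} is
a converse for complete graphs: simple drawings of $K_n$ with the same rotation
system are connected by triangle flips. It was announced by Gioan in 2005, and
proofs were published by Arroyo, McQuillan, Richter, and Salazar~\cite{AMRS}, by
Schaefer~\cite{Schaefer}, and by Gioan~\cite{Gioan}. Aichholzer, Chiu, Hoang,
Hoffmann, Kyn\v{c}l, Maus, Vogtenhuber, and Weinberger obtained the following
generalization.

\begin{theorem}[\cite{ACH}]
\label{thm:gioan}
Two simple drawings of a complete multipartite graph on the sphere which have
the same extended rotation system are connected by a sequence of triangle flips.
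\end{theorem}

The length of a shortest such sequence is the \defi{flip distance} of the two
drawings. Schaefer's proof bounds it by $O(n^{20})$ for drawings of $K_n$.
Aichholzer et al.~\cite{ACH} improved this to $O(n^{16})$, for all complete
multipartite graphs on $n$ vertices, and constructed pairs of drawings at
distance $\Omega(n^6)$. To our knowledge these are the best published bounds.
The gap was left open in~\cite{ACH}.

\begin{question}[\cite{ACH}]
\label{question:distance}
How large can the flip distance be between two simple drawings of a complete
multipartite graph with the same extended rotation system?
\end{question}

Our main result bounds the diameter of every component of the flip graph, with
no assumption on the graph that is drawn.

\begin{theorem}
\label{thm:main}
Let $\DD$ and $\DD'$ be simple drawings of a graph which are connected by
triangle flips. Then there is a flip sequence from $\DD$ to $\DD'$ in which
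every triple of edges is flipped at most $12$ times.
\end{theorem}

Only triples of pairwise crossing edges can be flipped. In a simple drawing such
a triple has six distinct endpoints, so there are at most $15\binom{n}{6}$ of
them. They are also the triangles in the graph of crossing pairs of edges, and a
graph with $N$ edges has at most $(2N)^{3/2}/6$ triangles. This gives the
following bounds.

\begin{corollary}
\label{cor:bounds}
If two simple drawings with $n$ vertices, $m$ edges, and $N$ crossings are
connected by triangle flips, then their flip distance is at most
$\min\{\,n^6/4,\ 2m^3,\ 6N^{3/2}\,\}$.
\end{corollary}

Hence the answer to Question~\ref{question:distance} is $\Theta(n^6)$. In fact
we obtain the order of magnitude for each individual complete multipartite
graph. Note that a drawing of a graph without three independent edges admits no
flip.

\begin{theorem}
\label{thm:multipartite}
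Let $G$ be a complete multipartite graph with $m$ edges, three of which are
independent. The largest flip distance between two simple drawings of $G$ with
the same extended rotation system is at least $(m/50)^3$ and at most $2m^3$. For
$G=K_n$ it is at least $\lfloor n/6\rfloor^6$ and at most $n^6/4$.
\end{theorem}

The proof of Theorem~\ref{thm:main} starts from two ideas of Alves Radtke,
Felsner, Obenaus, Roch, Scheucher, and Vogtenhuber~\cite{AFORSV}. The first is
to use \emph{shellable} arrangements as reference objects. Such an arrangement
can be reached from every arrangement of pseudolines with at most one flip per
triple, by sweeping one pseudoline after the other to an extreme position. The
second idea, which they use for pseudocircles, is to collect curves that block
each other in a \emph{bundle} of parallel curves, and to shift crossings along
the bundle.

In a drawing of a graph the vertices are obstacles, and in general no edge can
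be swept out of the way of all the others. We therefore shell only inside small
disks and keep the edges in bundles everywhere else. The bundles form a network,
which we cut open lengthwise until every bundle is a single edge. What remains
is the reference drawing. The main point is that the crossings pushed along by
the cuts never turn around, which limits how often a triple can be flipped.

The networks are train tracks in the sense of Thurston, except that branches may
cross, and the cuts are a variant of the usual splitting operation;
see~\cite{PennerHarer}. Closely related are the cluster and pipe expansions from
graph drawing~\cite{FulekToth}, which Chang and de~Mesmay~\cite{CdM} used to
remove excess crossings of closed curves on surfaces with polynomially many
moves.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes the terminology and provides the tools for
working inside a disk. In Section~\ref{sec:general} we introduce tracks and
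prove Theorem~\ref{thm:main}. Section~\ref{sec:multipartite} contains the proof
of Theorem~\ref{thm:multipartite}, and Section~\ref{sec:conclusion} lists some
open problems.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

All drawings are simple and all graphs are labeled. Two drawings are
\defi{isomorphic} if a homeomorphism of the sphere maps one to the other and
respects the labels. The vertices of the flip graph are the isomorphism classes,
so deforming a drawing by an isotopy of the sphere costs no flips.

A \defi{triangle} of a drawing is a cell which is an open disk, bounded by
pieces of three pairwise crossing edges $a,b,c$, with their crossings as
corners. In particular it contains no vertex. When it is flipped we say that the
\defi{triple} $\{a,b,c\}$ is flipped. Flips keep a drawing simple and do not
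change which pairs of edges cross. We can therefore follow a crossing through a
flip sequence, and we write $ab$ for the crossing of $a$ and $b$. The order of
$ab$ and $ac$ along $a$ changes precisely when $\{a,b,c\}$ is flipped.

\paragraph{Homotopic drawings.}
Remove a small open disk around each vertex and call the remaining surface~$S$.
The edges become arcs in $S$ with distinct endpoints on the boundary
$\partial S$. Two drawings are \defi{homotopic} if they agree in the removed
disks and, for every edge, its two arcs are homotopic in $S$ with fixed
endpoints. A flip modifies a drawing only inside a disk without vertices. Hence,
if $\DD$ and $\DD'$ are connected by flips, then $\DD$ is homotopic to a drawing
isomorphic to $\DD'$, provided the removed disks are small enough.

\paragraph{Sweeps.}
The following sweeping lemma goes back to Steinitz;
see~\cite{HassScott,CdM}. Versions for curves which may cross twice are given
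in~\cite{SH,AFORSV}. We include the short proof.

\begin{lemma}
\label{lem:sweep}
Let $Q\subset S$ be a disk bounded by a piece $\alpha$ of an edge and an
auxiliary arc $\beta$. Suppose that all other pieces of edges in $Q$ run from
$\alpha$ to $\beta$. Then $\alpha$ can be moved to $\beta$ by triangle flips,
one for each crossing in the interior of $Q$.
\end{lemma}

\begin{proof}
Direct the pieces from $\alpha$ to $\beta$. If there is no crossing in the
interior of $Q$, an isotopy suffices. Otherwise consider the pairs $(u,v)$ of
pieces such that $v$ is the first piece crossed by $u$. Each pair encloses a
triangular region together with $\alpha$. Choose a pair whose region $T$ is
inclusion-minimal.

The side of $T$ on $u$ is uncrossed. Suppose that the side on $v$ is crossed,
and let $w$ be the first piece crossed by $v$. As $w$ cannot cross $v$ again, it
continues inside $T$ to $\alpha$. Then $(v,w)$ has a smaller region, a
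contradiction. Since both sides are uncrossed, no piece starts on $\alpha$
between $u$ and $v$. Thus $T$ is a triangle. Flipping it removes one crossing
from $Q$ and preserves the hypothesis.
\end{proof}

\paragraph{Tangles and shelling.}
A \defi{tangle} is a finite family of simple arcs in a disk, called
\defi{strands}, which have distinct endpoints on the boundary, cross pairwise at
most once, and have no triple points. Two strands cross if and only if their
endpoints alternate along the boundary. The part of a simple drawing in a disk
without vertices, whose boundary is in general position, is a tangle. An edge
may contribute several strands, but these do not cross each other.

Let $s$ be a strand and let $I$ be one of the two boundary arcs between its
endpoints. Suppose that no other strand has both endpoints in $I$. Then all
strands in the region between $s$ and $I$ run from $s$ to $I$. By
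Lemma~\ref{lem:sweep} we can sweep $s$ until it runs closely along $I$.
Afterwards we shrink the disk slightly, so that it no longer contains $s$. The
endpoints of the remaining strands keep their cyclic order. We say that $s$ has
been \defi{peeled along $I$}. The next lemma is the argument for shellable
arrangements from~\cite{AFORSV}, stated for tangles; see also the straightening
of tangles in~\cite{HassScott,CdM}.

\begin{lemma}
\label{lem:peel}
\begin{enumerate}[(a)]
\item If some strands of a tangle are peeled one after the other, then every
triple is flipped at most once.
\item Two tangles whose strands connect the same pairs of boundary points can be
transformed into each other such that every triple is flipped at most twice.
\end{enumerate}
\end{lemma}

\begin{proof}
While $s$ is peeled, the flipped triples are distinct and all of them contain
$s$. Later flips do not involve $s$. This proves (a).

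For (b), choose $s$ and $I$ such that $I$ is inclusion-minimal. Then $s$ can be
peeled along $I$. Repeat this until no strand is left. The choices depend only
on the endpoints, and so does the resulting tangle, up to isotopy. Hence both
tangles can be led to the same tangle. Follow the first sequence and then the
reverse of the second.
\end{proof}

Finally, consider a tangle in a rectangle in which all strands run from the left
side to the right side. Of three pairwise crossing strands, the same one is in
the middle on both sides. We call the triple \defi{positive} if this strand
passes below the crossing of the other two. Equivalently, the strand which is
topmost on the right passes above the crossing of the other two. A flip turns a
positive triple into a non-positive one and vice versa. By the first
description, positivity is not affected by exchanging left and right.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
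\section{Flip Graphs on Simple Drawings}
\label{sec:general}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In Section~\ref{ssec:tracks} we show that two homotopic drawings can be bundled
along the same track. In Section~\ref{ssec:reference} we derive a reference
drawing from the track alone. In Section~\ref{ssec:proof} we flip both drawings
to the reference and count the flips.

\subsection{Tracks and bundles}
\label{ssec:tracks}

A \defi{track} is a graph drawn in $S$. Its edges are called \defi{branches};
they may cross in finitely many points. Its nodes are of two kinds. The
\defi{terminals} have degree one and are the endpoints on $\partial S$ of the
edges of the drawing. The \defi{switches} have degree three. At a switch, one of
the three ends of branches is the \defi{trunk} and the other two are the
\defi{forks}.

A track comes with a \defi{route} for each edge of the drawing. This is a walk
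between the two terminals of the edge which passes switches only from the trunk
to a fork or from a fork to the trunk. The \defi{weight} of a branch is the
total number of times it is traversed by the routes, and we require all weights
to be positive. A branch that ends in a terminal has weight one. At a switch,
the weight of the trunk is the sum of the weights of the forks.

A drawing is \defi{carried} by a track if every edge follows its route in a thin
neighborhood of the track, so that a branch of weight $w$ is accompanied by a
\defi{bundle} of $w$ strands, and every crossing is in one of the following
three states.
\begin{itemize}
\item A \defi{resting} crossing lies in a \defi{box}. A box is a small rectangle
on a branch, through which the strands of the bundle run from one side to the
opposite side. One of the other two sides is designated as the \defi{top} of the
box. A branch may have any number of boxes.
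\item A \defi{moving} crossing lies in a small disk around a switch, and its two
strands use different forks of this switch.
\item A \defi{settled} crossing lies at a crossing of two branches, where the
two bundles form a grid.
\end{itemize}
The boxes, the disks around switches, and the grids are pairwise disjoint.
Outside of them the strands of each bundle run in parallel. Since edges do not
cross themselves, neither do the branches of a track that carries a drawing.

\begin{lemma}
\label{lem:initial}
Let $\DD$ and $\DD'$ be homotopic. There is a track $\TT$ such that each of
$\DD$ and $\DD'$ can be transformed into a drawing carried by $\TT$, with every
triple flipped at most once.
\end{lemma}

\begin{proof}
Mark at least three points on each component of $\partial S$, such that between
two consecutive marked points there is at most one endpoint of an edge. Cut $S$
into a polygon along arcs between marked points, and triangulate the polygon by
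diagonals. To avoid confusion with the cells and edges of the drawing, we speak
of the \emph{tiles} and \emph{sides} of this triangulation. We may assume that
the sides are in general position with respect to both drawings. Then $\DD$
induces a tangle in each tile.

We first get rid of strands with both ends on the same side. This side is not
part of $\partial S$. Choose such a strand $s$ for which the interval $I$ of the
side between its ends is inclusion-minimal. The strands of the tile which cross
$s$ are exactly those with one end in the interior of $I$. Rerouting the side
along $s$, just beyond $s$, therefore reduces its number of crossings with $\DD$
by two. The rerouting can be achieved by an isotopy of $S$ which fixes
$\partial S$. We keep the triangulation and apply the inverse isotopy to $\DD$.
After finitely many repetitions, and without any flip, every strand connects two
different sides of its tile. Do the same for $\DD'$.

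Now every edge describes a walk without backtracking in the dual graph of the
triangulation, where the dual graph has a leaf for each side on $\partial S$.
All corners of tiles lie on $\partial S$, so $S$ deformation retracts to the
dual graph. In a graph, homotopic walks without backtracking are equal. Hence
each edge crosses the same sequence of sides in $\DD$ and in $\DD'$.

To define $\TT$, take a short branch across each interior side and a short
branch leaving each terminal. In each tile, join these short branches pairwise
by disjoint branches, which become the forks. The sequences of crossed sides
define the routes. Delete the unused branches and nodes, and suppress nodes of
degree two.

It remains to make $\DD$ carried by $\TT$; the argument for $\DD'$ is the same.
In a tile, every strand cuts off one corner. Let $I_s$ be the boundary arc
between the ends of $s$ which contains this corner and no other. If a strand
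$s'$ has both ends in $I_s$, then it cuts off the same corner and
$I_{s'}\subset I_s$. We can therefore peel all strands, each time choosing $s$
with $I_s$ inclusion-minimal and peeling it along $I_s$. No crossing leaves its
tile, so by Lemma~\ref{lem:peel}(a) every triple is flipped at most once in
total.

The result can be pictured with a nested sequence of concentric copies of the
tile. The $j$-th peeled strand runs from its two ends radially inwards to the
$j$-th copy and follows the boundary of this copy around its corner. Cut each
tile into three sectors by the segments from its center to its corners. Every
strand meets exactly one of these segments, and it does so once. A sector at a
side on $\partial S$ thus contains at most one strand. The two sectors at an
interior side form a disk in which every strand runs from the two segments of
one sector to the two segments of the other. By an isotopy we contract the
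tangle in this disk to a small box on the short branch, and we choose its top
arbitrarily. Now the drawing is carried by $\TT$, and all its crossings are
resting.
\end{proof}

\subsection{The reference drawing}
\label{ssec:reference}

A branch is \defi{large} if both its ends are trunks. Let $e$ be a large branch
between the switches $x$ and $y$. We picture $x$ on the left and $y$ on the
right. A \defi{split} of $e$ changes the track in two phases; see
Figure~\ref{fig:split}.

In the first phase $x$ slides along $e$ until it is next to $y$. The part of $e$
that has been passed is replaced by two parallel copies, which prolong the forks
of $x$. In the second phase we redraw the track in a small disk around $x$ and
$y$. Two forks enter this disk on the left and two on the right. On both sides
we number them $1$ and $2$ from top to bottom. Remove $x$, $y$, and the rest of
$e$, and join the left fork $i$ to the right fork $j$ by a branch $e_{ij}$ if
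some route passes from the one to the other. The branches $e_{12}$ and $e_{21}$
cross once if both are present, and there are no other crossings in the disk. An
old fork that is joined to two new branches becomes the trunk of a new switch.
An old fork that is joined to only one new branch is merged with it. The routes
are adapted in the obvious way.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[thick] (0,.7)--(1,0)--(0,-.7);
\draw[thick] (5,.7)--(4,0)--(5,-.7);
\draw[ultra thick] (1,0)--(4,0);
\draw[thick,gray] (2.9,-1)--(2.9,1);
\filldraw[fill=white] (1.7,-.2) rectangle (2.2,.2);
\fill (1,0) circle (2.2pt);
\fill (4,0) circle (2.2pt);
\node at (1.05,.35) {$x$};
\node at (3.95,.35) {$y$};
\node at (3.4,-.25) {$e$};
\draw[->] (5.6,0)--(6.4,0);
\begin{scope}[xshift=7cm]
\draw[thick] (0,.7)--(1,.45)--(5,.45)--(5.7,.7);
\draw[thick] (0,-.7)--(1,-.45)--(5,-.45)--(5.7,-.7);
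\draw[thick] (3.3,.45) .. controls (4,.45) and (4.1,-.45) .. (4.8,-.45);
\draw[thick] (3.3,-.45) .. controls (4,-.45) and (4.1,.45) .. (4.8,.45);
\draw[thick,gray] (2.7,-1)--(2.7,1);
\filldraw[fill=white] (1.5,.25) rectangle (2,.65);
\filldraw[fill=white] (1.5,-.65) rectangle (2,-.25);
\fill (3.3,.45) circle (2.2pt);
\fill (3.3,-.45) circle (2.2pt);
\fill (4.8,.45) circle (2.2pt);
\fill (4.8,-.45) circle (2.2pt);
\node at (4.05,.72) {$e_{11}$};
\node at (4.05,-.75) {$e_{22}$};
\end{scope}
\end{tikzpicture}
\caption{A split of a large branch $e$ which has one box and is crossed by one
other branch. Here all four branches $e_{ij}$ are used.}
\label{fig:split}
\end{figure}

\begin{lemma}
\label{lem:terminate}
Every track can be turned into a track without switches by finitely many splits.
\end{lemma}

\begin{proof}
Suppose that there is a switch, and consider a branch of maximum weight. Its
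weight is at least two, so it does not end in a terminal. Neither of its ends is
a fork, because the corresponding trunk would be heavier. Hence the branch is
large and can be split.

Consider the sum, over all switches, of the squared weight of the trunk. A split
of a branch of weight $w$ removes two terms $w^2$. The new switches contribute
at most $w_1^2+w_2^2+w_3^2+w_4^2$, where the $w_i>0$ are the weights of the four
forks and $w_1+w_2=w_3+w_4=w$. Thus the sum decreases with every split.
\end{proof}

Fix such a sequence of splits for the track $\TT$ of Lemma~\ref{lem:initial},
and let $\RR$ be the final track. Each branch of $\RR$ joins two terminals and
is the route of exactly one edge. A box with a single strand contains no
crossing. Consequently, every drawing carried by $\RR$ is isotopic to $\RR$
itself. This is our reference drawing.

\subsection{Proof of Theorem~\ref{thm:main}: Twelve flips per triple}
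\label{ssec:proof}

As explained in Section~\ref{sec:prelim}, we may assume that $\DD$ and $\DD'$
are homotopic. We show that $\DD$ can be transformed into $\RR$ such that every
triple is flipped at most six times. The same then holds for $\DD'$, and the
theorem follows by reversing the second sequence.

\paragraph{Initial setup.}
Apply Lemma~\ref{lem:initial} to obtain a drawing carried by $\TT$. We perform
the fixed sequence of splits and modify the drawing so that it is always carried
by the current track. During the first phase of a split, the switch $x$ runs
into boxes and into branches crossing $e$. These events are handled by Steps~1
and~2, and between them an isotopy suffices. Step~3 handles the second phase.

\paragraph{Step~1 (Pass a box).}
Take a rectangle that contains the switch and the box. We picture it with the
top of the box facing upwards and, after a reflection if necessary, with the
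switch on the left. Let $A$ and $B$ be the sets of strands coming from the upper
and the lower fork, respectively. On the left side, all strands of $A$ are above
all strands of $B$.

Peel the strands of $A$ in the top-to-bottom order of their right endpoints,
each along the boundary arc which contains the top. This is possible: when it is
the turn of $a\in A$, the remaining strands above $a$ on the left belong to $A$,
while the remaining strands above $a$ on the right belong to $B$. So no strand
is above $a$ on both sides.

A peeled strand climbs along the left side, where it crosses only strands of $A$
that are peeled later. It then follows the top and descends along the right
side, where it crosses only strands of $B$. Hence all crossings between $A$ and
$B$ end up near the right side, and no other crossings are there. To the left of
them, the strands of $A$ and the strands of $B$ form two disjoint tangles. After
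an isotopy, these are two boxes on the two forks, followed by the switch. The
new boxes inherit their top from the old one.

In this step the resting crossings between $A$ and $B$ become moving, and no
other crossing changes its state. Every triple is flipped at most once, by
Lemma~\ref{lem:peel}(a). Triples within $B$ are not flipped. Every pairwise
crossing triple within $A$ is positive afterwards, because its strand that is
topmost on the right was peeled first and so passes above the crossing of the
other two.

\paragraph{Step~2 (Pass a crossing branch).}
The strands of the crossing bundle are treated one at a time, starting with the
one nearest to the switch. Such a strand $c$ crosses all strands of the trunk
just in front of the switch. By Lemma~\ref{lem:sweep} we can sweep it over the
disk around the switch, so that it crosses the two forks instead. This flips $c$
once over each moving crossing of the switch. No crossing changes its state.

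\paragraph{Step~3 (Resolve two switches).}
Consider the tangle in the disk around $x$ and $y$. All its crossings are
moving. Let $K_{ij}$ be the class of strands from the left fork $i$ to the right
fork $j$. Two strands of the same class share a fork at both switches, so they
do not cross, and they have the same order on the left and on the right.

We define a second tangle with the same endpoints. Draw each class $K_{ij}$ as a
bundle of parallel strands along $e_{ij}$. At a new switch, two classes have to
be merged into the order prescribed on the trunk. We do this with straight
segments, which creates only crossings between the two classes, at most one per
pair. Two different classes meet in at most one place, namely at a new switch or
at the crossing of $e_{12}$ and $e_{21}$. Hence this is indeed a tangle. By
Lemma~\ref{lem:peel}(b) we can pass to it while flipping every triple at most
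twice. The resulting drawing is carried by the new track.

The crossings between $K_{12}$ and $K_{21}$ become settled. There are no
crossings between $K_{11}$ and $K_{22}$, since their endpoints do not alternate.
For any other crossing at $x$, the two strands use different left forks and the
same right fork. It is therefore found at one of the new switches on the right,
whose trunk points to the right as did the trunk of $x$. Symmetrically, the
other crossings at $y$ are found at the new switches on the left, whose trunks
point to the left.

Three pairwise crossing strands of the tangle belong to three different classes,
which cannot include both $K_{11}$ and $K_{22}$. So they include both $K_{12}$
and $K_{21}$. Thus every triple flipped in this step has a settled crossing
afterwards.

\paragraph{Analysis.}
A moving crossing $ab$ determines a direction on the edge $a$, namely the one in
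which $a$ passes from a fork to the trunk at this crossing. With respect to this
direction, every other crossing on $a$ is either \defi{ahead of} $ab$ or
\defi{behind} $ab$. The description of the three steps shows two invariants.
\begin{enumerate}[(I)]
\item The state of a crossing can only advance in the order resting, moving,
settled.
\item As long as a crossing is moving, its direction on each of its two edges
stays the same.
\end{enumerate}
Fix a triple $\tau=\{a,b,c\}$ of pairwise crossing edges. It is flipped at most
once in the initial setup. If it is flipped in one of the steps, then its three
crossings belong to three pairwise crossing strands in the disk of that step.
There are four types of such flips.
\begin{enumerate}[(i)]
\item Flips in Step~1 with all three strands in $A$. After the step, all three
crossings are resting.
\item Flips in Step~1 with strands in both $A$ and $B$. After the step, one
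crossing is resting and two are moving.
\item Flips in Step~3. Before the step all three crossings are moving, and
afterwards one is settled.
\item Flips in Step~2. One crossing is moving and two are settled.
\end{enumerate}
By (I), the types can only occur in this order. In particular, between two flips
of $\tau$ of the same type there is no flip of $\tau$ of another type. We bound
the number of flips of each type.

\emph{Type (i).} After a step with such a flip, $\tau$ is a positive triple in a
box. As long as its three crossings are resting they stay in a common box, and
this box inherits its top. A next flip of type (i) would therefore make $\tau$
non-positive. But it would be the only flip of $\tau$ in its step, and the step
leaves $\tau$ positive. So there is at most one flip of this type.

\emph{Type (ii).} Let $a$ and $b$ be the edges whose strands use the same fork.
After the step, $ab$ rests in a box on this fork and $ac$ lies at the switch, so
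$ab$ is behind $ac$ on $a$. Suppose that there is a next flip of type (ii). By
(I), at the beginning of its step $ab$ is still resting and $ac$ is still
moving. Then $ac$ lies at the switch and $ab$ lies in the box on the trunk, so
$ab$ is ahead of $ac$. This is impossible: the direction of $ac$ is unchanged by
(II), and the order of $ab$ and $ac$ on $a$ is unchanged because $\tau$ has not
been flipped in the meantime. So there is at most one flip of this type.

\emph{Type (iii).} By (I), all these flips belong to a single step. Hence there
are at most two.

\emph{Type (iv).} Let $ab$ be the moving crossing. By (I) it is the same for all
flips of this type. Before such a flip $ac$ is ahead of $ab$ on $a$, and
afterwards it is behind $ab$. As for type (ii), invariant (II) rules out a
second flip.

Altogether $\tau$ is flipped at most $1+1+1+2+1=6$ times on the way from $\DD$
to $\RR$. Theorem~\ref{thm:main} follows. \qed

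%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flip Graphs on Drawings of Complete Multipartite Graphs}
\label{sec:multipartite}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove Theorem~\ref{thm:multipartite}. The lower bound
$\Omega(n^6)$ is due to Aichholzer et al.~\cite{ACH}. We give a short
construction which also covers unbalanced graphs such as $K_{3,n}$.

\paragraph{Upper bound.}
By Theorem~\ref{thm:gioan}, two drawings of $G$ with the same extended rotation
system are connected by flips. Corollary~\ref{cor:bounds} bounds their distance
by $2m^3$ and by $n^6/4$.

\paragraph{Lower bound.}
We first find six disjoint sets of vertices $X_1,X_2,X_3,Y_1,Y_2,Y_3$ such that,
for each $i$, all edges between $X_i$ and $Y_i$ are present and
$|X_i|\,|Y_i|\ge m/50$. If $m\le 50$, three independent edges will do. So let
$m>50$.

Distributing the partition classes of $G$ at random to two sides shows that $G$
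has a spanning subgraph $K_{p,q}$ with $pq\ge m/2$. We may assume that
$p,q\ge 3$. Indeed, if $\min\{p,q\}\le 2$, then $50<m\le 4(n-2)$ and hence
$n\ge 15$. If all classes had size at most two, we would have
$m\ge n(n-2)/2>4(n-2)$. So some class has at least three vertices. Since $G$ has
three independent edges, at least three vertices lie outside of this class. The
class and its complement are joined by at least $3(n-3)\ge m/2$ edges, and we
use them as the two sides instead. Now take three disjoint sets $X_i$ of size
$\lfloor p/3\rfloor\ge p/5$ from one side and three disjoint sets $Y_i$ of size
$\lfloor q/3\rfloor\ge q/5$ from the other.

Let $x_1,x_2,x_3,y_1,y_2,y_3$ be the corners of a regular hexagon in cyclic
order. The three diagonals $x_iy_i$ are concurrent. Move $x_1$ slightly along
the circumcircle, once clockwise and once counterclockwise. In the two resulting
hexagons, $x_1y_1$ meets the other two diagonals in opposite orders. For each
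hexagon, place the vertices of $X_i$ on the circle very close to $x_i$, those of
$Y_i$ very close to $y_i$, and the remaining vertices between $Y_3$ and $X_1$.
Use the same cyclic order both times, and choose the positions so that no three
chords cross in a point. We obtain two straight-line drawings of $G$. They have
the same extended rotation system, since for points in convex position this
depends only on the cyclic order.

Let $a$, $b$, $c$ be edges from $X_1$ to $Y_1$, from $X_2$ to $Y_2$, and from
$X_3$ to $Y_3$, respectively. The order of $ab$ and $ac$ along $a$ differs in
the two drawings, so $\{a,b,c\}$ has to be flipped. Hence the flip distance is
at least
\[
  \prod_{i=1}^{3}|X_i|\,|Y_i| \ \ge\ (m/50)^3 .
\]
For $K_n$ we may take any six disjoint sets of size $\lfloor n/6\rfloor$, which
gives $\lfloor n/6\rfloor^6$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
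\label{sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have shown that the worst-case number of flips in Gioan's theorem, and in its
extension to complete multipartite graphs, is $\Theta(n^6)$.

The proof of Theorem~\ref{thm:main} uses the sphere only to obtain a
triangulation of $S$ with all corners on $\partial S$. Every compact connected
surface with boundary has such a triangulation, so the theorem holds with the
same constant for simple drawings on any closed surface. It also holds in the
plane, where the point at infinity is treated as an isolated vertex. Taking the
graph to be a matching, it applies to arrangements of pseudosegments.

In the construction of Section~\ref{sec:multipartite}, a constant fraction of
all triples of edges has to be flipped. We do not know whether
Theorem~\ref{thm:main} is tight up to a constant factor in every component of
the flip graph.

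\begin{question}
Let $t$ be the number of triples that can be flipped somewhere in a given
component of the flip graph. The diameter of the component is at most $12t$. Is
it always in $\Omega(t)$?
\end{question}

We made no attempt to optimize the constant $12$, and the two bounds for $K_n$
in Theorem~\ref{thm:multipartite} differ by a large factor.

\begin{question}
Is the largest flip distance between two simple drawings of $K_n$ with the same
rotation system of the form $(c+o(1))\,n^6$, and if so, what is $c$?
\end{question}

\end{document}
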